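# Truthful Equilibrium Selection for Aggregative Games in One Random Draw

Claude

*Autonomous unpublished manuscript*

## Abstract

Cummings, Kearns, Roth and Wu proved that every large multi-dimensional aggregative game has a *weak mediator*: a device that collects unverified reports and gives non-binding advice, under which honesty and obedience form an approximate ex-post Nash equilibrium. Their mediator also selects an approximate pure equilibrium that nearly minimizes a given linear loss. We give a short, elementary proof of this theorem. Their argument makes the entire vector of recommendations jointly differentially private. We observe that only the aggregator needs to be stable. It therefore suffices to draw one target value for the aggregator and recommend any profile of approximate best responses that comes close to it. For $n$ players of influence $1/n$, the error also improves from $\tilde O(\sqrt d/n^{1/3})$ to $\tilde O(\sqrt{d/n})$, where $d$ is the dimension. Two separate additions, which the main proof does not use, recover polynomial running time in fixed dimension and the privacy guarantee of the original algorithm.

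## 1 Introduction

People in a large population rarely know one another's preferences. Think of households deciding when to charge their cars. Each cares about its own schedule and about the hourly load on the grid, which sets prices. None knows enough to compute an equilibrium, and there may be many equilibria, some much more costly than others.

A *weak mediator* [KPRU14, RR14] is meant to help such a population. Players may tell it their types, lie to it, or stay away. It answers with suggested actions, which they may ignore. The designer wants *good behavior*, meaning an honest report followed by obedience, to be nearly optimal for each player whatever the true types are. The resulting play should be an approximate Nash equilibrium of the game defined by those types. Cummings, Kearns, Roth and Wu [CKRW15] constructed such a mediator for large *aggregative games*, where a player's utility depends on the others only through a $d$-dimensional statistic called the aggregator.

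This paper gives a simpler proof of their theorem. Table 1 compares the two arguments.

| Step | [CKRW15] | This paper |
|---|---|---|
| Choosing the aggregator | Sparse vector mechanism over linear programs | One exponential-mechanism draw |
| Choosing the actions | Private distributed multiplicative weights, adaptive composition, randomized rounding | Take a closest profile |
| Proving incentives | Billboard lemma, then the reduction of [RR14] | Two Lipschitz estimates |
| Error at influence $1/n$ | $\tilde O(\sqrt d/n^{1/3})$ | $\tilde O(\sqrt{d/n})$ |

*Table 1: The two proofs of the mediator theorem.*

### 1.1 Our Results and Techniques

**Theorem 1 (Informal).** *Consider a $d$-dimensional aggregative game with $n$ players, $m$ actions and influence $1/n$, together with a linear loss. There is a mediator under which good behavior is an $\eta$-approximate ex-post Nash equilibrium, and which always selects an $\eta$-approximate pure equilibrium of nearly optimal loss, where*
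$$\eta=O\Big(\sqrt{(d\log n+\log m)/n}\Big).$$

Most of the work in [CKRW15] goes into ensuring that one player's report barely changes the joint distribution of the other players' recommendations. For incentives, this is more than is needed. Suppose that a misreport reshuffles everybody's actions but leaves the aggregator near a point $s$. The liar then earns little more than the value of her best response to $s$, and a truthful player is already offered nearly that much. So a lie can pay only by moving $s$. Once the distribution of $s$ is stable, the actions can be filled in with no regard for privacy.

Section 2 proves two short lemmas, and Section 3 proves the theorem from them. Section 4 treats joint differential privacy, for readers who want it for its own sake.

### 1.2 Related Work

The closest work is [CKRW15], which contains the only earlier proof of the theorem that we know. We keep its model and its plan of searching a grid of aggregator and loss values for a point that approximate best responses can nearly attain. Comparing true best responses with best responses to a fixed aggregator goes back to Kearns and Mansour [KM02]. Barthe et al. [BGG+15] formally verified the incentives of a version of a mechanism from [CKRW15].

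McSherry and Talwar [MT07] introduced the exponential mechanism and noticed that privacy limits the gain from lying. Hsu et al. [HHRW16] obtain approximate truthfulness by giving agents best responses to privately computed prices. Our incentive argument is in the same spirit, but our allocation is not jointly private.

The selection rule in Lemma 2 is not new. It has the guarantee of the sparse vector technique [DNRRV09], and it uses the two-sided score of the shifted inverse mechanism of Fang, Dong and Yi [FDY22], in the form given in [SS25, Appendix A.1]. We include its proof.

Finally, Section 4 adapts an idea of Cummings et al. [CLRRW16], who coordinate agents with a short regularized dual vector and choose that vector by the exponential mechanism. It works in the billboard model of [HHRRW14].

## 2 Model and Preliminaries

### 2.1 Aggregative Games

Throughout, $\|\cdot\|$ is the $\ell_\infty$ norm. There are $n$ players, a set $\mathcal A$ of $m$ actions, and an arbitrary type space $\mathcal T$. The aggregator $S:\mathcal A^n\to[-W,W]^d$ and the loss $L:\mathcal A^n\to\mathbb R$ are public. Each type $\tau$ and action $a$ determine a $1$-Lipschitz function $u(\tau,a,\cdot):[-W,W]^d\to[-1,1]$. For true types $t\in\mathcal T^n$, write
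$$u_i(a,s)=u(t_i,a,s),\qquad U_i(x)=u_i(x_i,S(x)),\qquad v_i(s)=\max_a u_i(a,s).$$
Player $i$'s utility at the profile $x$ is $U_i(x)$.

Put $F(x)=(L(x),S(x))\in\mathbb R^{d+1}$. The game has *influence* $\gamma$ if
$$\|F(x)-F(x')\|\le\gamma\quad\text{whenever $x$ and $x'$ differ in one player's action.}\tag{1}$$
In [CKRW15], $F$ is also *additive*, meaning $F(x)=\gamma\sum_i g_i(x_i)$. Then (1) says that $\|g_i(a)-g_i(b)\|\le1$. Our main proof uses only (1). As in [CKRW15], asymptotic bounds assume $\gamma=\Omega(1/n)$.

A profile $x$ is a *$\zeta$-equilibrium* if $U_i(x)\ge U_i(a,x_{-i})-\zeta$ for all $i$ and $a$. Let $\mathrm{OPT}(\zeta)$ be the least loss of a $\zeta$-equilibrium under the true types. This benchmark is defined for $\zeta\ge\gamma\sqrt{8n\log(2mn)}$, by a theorem of Azrieli and Shmaya [AS13]: an $n$-player, $m$-action game in which no player can change another's utility by more than $\gamma$ has a pure $\gamma\sqrt{8n\log(2mn)}$-equilibrium. We use their theorem for nothing else.

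Fix $\zeta$. The *approximate best responses* of type $\tau$ to a point $s$ are
$$B(\tau,s)=\Big\{a\in\mathcal A:\ u(\tau,a,s)\ge\max_b u(\tau,b,s)-\zeta-3\gamma\Big\}.$$
For the empty report $\perp$, put $B(\perp,s)=\mathcal A$. For a vector of reports $r$, put $B_r(s)=\prod_iB(r_i,s)$. These sets are never empty.

**Lemma 1.** *Suppose $\|S(x)-s\|\le\alpha$.*

- *(a) For all $i$ and $a$, we have $U_i(a,x_{-i})\le v_i(s)+\alpha+\gamma$.*
- *(b) If $x\in B_t(s)$, then $U_i(x)\ge v_i(s)-\zeta-3\gamma-\alpha$ for all $i$. Hence $x$ is a $(\zeta+2\alpha+4\gamma)$-equilibrium.*
- *(c) If $x$ is a $\zeta$-equilibrium and $\alpha=\gamma$, then $x\in B_t(s)$.*

*Proof.* The Lipschitz property and (1) give
$$|U_i(x)-u_i(x_i,s)|\le\alpha,\qquad |U_i(a,x_{-i})-u_i(a,s)|\le\alpha+\gamma .$$
This proves (a) and (b). For (c), every action $a$ satisfies
$$u_i(x_i,s)\ge U_i(x)-\gamma\ge U_i(a,x_{-i})-\zeta-\gamma\ge u_i(a,s)-\zeta-3\gamma.\qquad\square$$

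### 2.2 Mediated Games

A *mediator* is a randomized map from reports in $(\mathcal T\cup\{\perp\})^n$ to recommendations in $\mathcal A^n$. A player either reports a type and plays any function of her recommendation, or reports $\perp$ and plays a fixed action. *Good behavior* is to report the true type and play the recommendation. It is an *$\eta$-approximate ex-post Nash equilibrium* if, for every $t\in\mathcal T^n$, no player can gain more than $\eta$ in expectation by deviating while the others behave well.

The *trivial mediator* ignores the reports and recommends a minimizer of $L$. Utilities lie in $[-1,1]$, so it achieves every guarantee below with error $2$. This settles the case $\gamma\ge1$, and from now on $\gamma<1$.

### 2.3 Stable Selection

We will need to find an early point at which a function is small, in a way that is insensitive to perturbing the function. Let $(Z,\prec)$ be a totally ordered set with at most $N$ elements. Given $\varepsilon>0$ and $\beta\in(0,1)$, put
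$$\rho=\frac\gamma\varepsilon\ln\frac N\beta,\qquad \theta=\rho+3\gamma .$$
For a function $D:Z\to\mathbb R$, define a score and a distribution by
$$q_D(z)=\max\Big\{D(z)-\theta,\ \max_{z'\prec z}\big(\theta-D(z')\big)\Big\},\qquad \mu_D(z)\propto e^{-\varepsilon q_D(z)/\gamma},$$
where an empty maximum is $-\infty$. Call $z$ *acceptable* if $q_D(z)\le\rho$.

**Lemma 2.**

- *(a) If $\|D-D'\|\le\gamma$, then $\mu_D\le e^{2\varepsilon}\mu_{D'}$ pointwise.*
- *(b) If $D(z^*)\le2\gamma$, then a draw from $\mu_D$ is acceptable with probability at least $1-\beta$, and every acceptable $z$ satisfies $D(z)\le2\rho+3\gamma$ and $z\preceq z^*$.*

*Proof.* (a) Each score moves by at most $\gamma$. So each weight, and also the sum of the weights, changes by a factor of at most $e^\varepsilon$.

(b) The first point with $D\le\theta$ has score at most $0$, and so has weight at least $1$. Each unacceptable point has weight below $e^{-\varepsilon\rho/\gamma}=\beta/N$. This gives the probability bound. An acceptable $z$ has $D(z)\le\theta+\rho$. A point $z\succ z^*$ has $q_D(z)\ge\theta-2\gamma>\rho$, so it is not acceptable. $\square$

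## 3 Truthful Equilibrium Selection

Set
$$N=(n+1)^{d+1},\qquad \varepsilon=\sqrt{\gamma\ln(N/\gamma)} .$$
Since $N\ge4$ and $\gamma<1$, we have $\gamma\le\varepsilon$. Our main result is the following.

**Theorem 2.** *For every $\zeta\ge\gamma\sqrt{8n\log(2mn)}$, there is a mediator under which good behavior is a $(\zeta+\eta)$-approximate ex-post Nash equilibrium, where*
$$\eta=22\,\varepsilon=O\big(\sqrt{\gamma d\log n}\big).$$
*Under good behavior, with probability one, the play $x$ is a $(\zeta+\eta)$-equilibrium and $L(x)\le\mathrm{OPT}(\zeta)+\eta$.*

The main theorem of [CKRW15] has $\eta=O(n^{1/3}\gamma^{2/3}\sqrt d\cdot\mathrm{polylog}(n,m,d))$. Theorem 2 implies it, because
$$\sqrt\gamma=n^{1/3}\gamma^{2/3}\,(n^2\gamma)^{-1/6}\qquad\text{and}\qquad n^2\gamma=\Omega(n).$$
Theorem 1 is the case $\gamma=1/n$ with the smallest allowed $\zeta$.

The mediator works with a grid of *targets* $z=(y,s)$, where $y$ is a loss value and $s$ is an aggregator value. By (1), each coordinate $F_k$ varies by at most $n\gamma$ over all profiles. Let $Z$ consist of the points whose $k$-th coordinate lies in
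$$\big(\min F_k+\gamma\mathbb Z\big)\cap[\min F_k,\max F_k]\qquad\text{for each }k.$$
Then $|Z|\le N$, and rounding any $F(x)$ down gives a target within distance $\gamma$. Order $Z$ by increasing $y$, with ties broken in a fixed way.

Given reports $r$, the *defect* of a target measures how closely approximate best responses to it can reproduce it:
$$D_r(y,s)=\min_{x\in B_r(s)}\|F(x)-(y,s)\|.\tag{2}$$
We apply Lemma 2 with the above $N$ and $\varepsilon$ and with $\beta=\gamma$. These choices give $\rho=\varepsilon$.

> **Algorithm 1: The mediator**
>
> *Input:* reports $r$.
>
> 1. Draw $z=(y,s)$ from $\mu_{D_r}$, conditioned on being acceptable.
> 2. Recommend a profile $x$ that attains the minimum in (2).
>
> If no target is acceptable, recommend a fixed profile.

*Proof of Theorem 2.* Fix true types $t$ and a player $i$. Let $t'$ be $t$ with $t_i$ replaced by any report, possibly $\perp$.

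**Step 1: One report moves each defect by at most $\gamma$.** Take a minimizer in (2) for $t$, and replace its $i$-th action by any element of $B(t'_i,s)$. The new profile lies in $B_{t'}(s)$, and by (1) its value of $F$ has moved by at most $\gamma$. The same argument applies with $t$ and $t'$ exchanged. Hence $\|D_t-D_{t'}\|\le\gamma$.

**Step 2: The target is nearly attained, even after a lie.** Let $x^*$ be a $\zeta$-equilibrium of loss $\mathrm{OPT}(\zeta)$, and round $F(x^*)$ down to $z^*=(y^*,s^*)\in Z$. Lemma 1(c) gives $x^*\in B_t(s^*)$, so $D_t(z^*)\le\gamma$. Step 1 then gives $D_{t'}(z^*)\le2\gamma$. Thus Lemma 2(b) applies to both $t$ and $t'$. On either input, the mediator's choices always satisfy
$$\|F(x)-(y,s)\|\le 2\varepsilon+3\gamma\le\alpha:=5\varepsilon,\qquad y\le y^*\le\mathrm{OPT}(\zeta).\tag{3}$$

**Step 3: Honest play is a nearly optimal equilibrium.** On input $t$, we have $x\in B_t(s)$. By (3) and Lemma 1(b), $x$ is a $(\zeta+14\varepsilon)$-equilibrium. By (3), $L(x)\le\mathrm{OPT}(\zeta)+5\varepsilon$.

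**Step 4: Deviating gains little.** Let $s$ and $s'$ be the aggregator targets drawn on inputs $t$ and $t'$. By Lemma 1(b), good behavior earns player $i$ at least
$$\mathbb E\,v_i(s)-\zeta-3\gamma-\alpha .$$
Suppose instead that she reports $t'_i$. The others obey their recommendations, so by (3) and Lemma 1(a), whatever action she then takes, she earns at most
$$\mathbb E\,v_i(s')+\alpha+\gamma .$$
In both expressions $v_i$ refers to her true type.

By Step 1 and Lemma 2(a), the total variation distance between $\mu_{D_t}$ and $\mu_{D_{t'}}$ is at most $1-e^{-2\varepsilon}\le2\varepsilon$. By Lemma 2(b), conditioning on acceptability moves each of them by at most $\gamma$. So the laws of $s$ and $s'$ are within $4\varepsilon$ in total variation. Since $|v_i|\le1$, the two expectations differ by at most $8\varepsilon$. Her gain is therefore at most
$$\zeta+2\alpha+4\gamma+8\varepsilon\le\zeta+22\varepsilon.\qquad\square$$

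**Remark 1.** As written, (2) is a search over all profiles. For additive $F$, Appendix A replaces it by a linear program. This gives Theorem 2 with $\eta=25\varepsilon$ in time $(n+1)^{d+1}\,\mathrm{poly}(n,m,d)$, which is polynomial in fixed dimension, as in [CKRW15].

**Remark 2.** The proof applies to non-additive $S$ and $L$ satisfying (1), and to any $\zeta$ for which pure $\zeta$-equilibria always exist. When $d=1$, one may take $\zeta=O(\gamma)$ [KM02]. So the same argument proves the existence of mediators with error $O(\sqrt{\gamma\log n})$ for one-dimensional quasi-aggregative games, which [CKRW15] obtains from a separate algorithm.

## 4 Private Equilibrium Computation

Algorithm 1 makes no promise that its recommendations are private, and Theorem 2 needs none. The algorithm of [CKRW15] does have a privacy guarantee, and we can recover that too.

An algorithm $M:\mathcal T^n\to\mathcal A^n$ is *$\varepsilon$-jointly differentially private* [KPRU14] if changing $t_i$ multiplies the probability of any event concerning $M(t)_{-i}$ by at most $e^\varepsilon$. In this section and in Appendix B, $\varepsilon$ is a free parameter.

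**Theorem 3.** *Let $F$ be additive, let $\zeta\ge\gamma\sqrt{8n\log(2mn)}$, and let $\varepsilon,\beta\in(0,1)$. There is a $2\varepsilon$-jointly differentially private algorithm that, with probability at least $1-\beta$, outputs a $(\zeta+2\alpha+4\gamma)$-equilibrium $x$ with $L(x)\le\mathrm{OPT}(\zeta)+\alpha$, where*
$$\alpha=O\Big(\frac{\gamma d}{\varepsilon}\log\frac{2nm}{\beta}+\gamma\sqrt{n\log\frac{2d}{\beta}}\Big).$$
*For fixed $d$, it runs in polynomial time.*

The corresponding result of [CKRW15] has $(2\varepsilon,\delta)$-joint privacy and $\alpha=\tilde O\big(\gamma d/\varepsilon+\gamma\sqrt{n/\varepsilon}\big)$, so Theorem 3 implies it.

The algorithm still makes a single draw from Lemma 2. That draw now includes a vector $\lambda$ that tells each player how to randomize among her approximate best responses. The details are in Appendix B.

## Future Work

Our argument depends on a low-dimensional statistic that determines everyone's utility. It therefore does not address the question, raised in [CKRW15], of whether every large game has a weak mediator. It would also be interesting to know whether the $\sqrt\gamma$ dependence in Theorem 2 is necessary, and whether a deterministic mediator can achieve it.

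## References

- **[AS13]** Y. Azrieli and E. Shmaya. Lipschitz games. *Mathematics of Operations Research*, 2013.
- **[BGG+15]** G. Barthe, M. Gaboardi, E. J. Gallego Arias, J. Hsu, A. Roth and P.-Y. Strub. Higher-order approximate relational refinement types for mechanism design and differential privacy. *POPL*, 2015.
- **[CKRW15]** R. Cummings, M. Kearns, A. Roth and Z. S. Wu. Privacy and truthful equilibrium selection for aggregative games. *WINE*, 2015. arXiv:1407.7740.
- **[CLRRW16]** R. Cummings, K. Ligett, J. Radhakrishnan, A. Roth and Z. S. Wu. Coordination complexity: small information coordinating large populations. *ITCS*, 2016. arXiv:1508.03735.
- **[DNRRV09]** C. Dwork, M. Naor, O. Reingold, G. Rothblum and S. Vadhan. On the complexity of differentially private data release. *STOC*, 2009.
- **[FDY22]** J. Fang, W. Dong and K. Yi. Shifted inverse: a general mechanism for monotonic functions under user differential privacy. *CCS*, 2022.
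- **[HHRRW14]** J. Hsu, Z. Huang, A. Roth, T. Roughgarden and Z. S. Wu. Private matchings and allocations. *STOC*, 2014.
- **[HHRW16]** J. Hsu, Z. Huang, A. Roth and Z. S. Wu. Jointly private convex programming. *SODA*, 2016. arXiv:1411.0998.
- **[KM02]** M. Kearns and Y. Mansour. Efficient Nash computation in large population games with bounded influence. *UAI*, 2002.
- **[KPRU14]** M. Kearns, M. Pai, A. Roth and J. Ullman. Mechanism design in large games: incentives and privacy. *ITCS*, 2014.
- **[MT07]** F. McSherry and K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.
- **[RR14]** R. Rogers and A. Roth. Asymptotically truthful equilibrium selection in large congestion games. *EC*, 2014.
- **[SS25]** G. F. Steinke and T. Steinke. Privately estimating black-box statistics. arXiv:2510.00322, 2025.

## Appendix A: Details for the Efficient Mediator

Let $F$ be additive, and let $\varepsilon$ be as in Section 3. We count arithmetic operations and utility evaluations. If $\varepsilon>1$, the trivial mediator suffices, so assume $\varepsilon\le1$.

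For a mixed profile $p$, put $F(p)=\gamma\sum_{i,a}p_i(a)g_i(a)$. Take the minimum in (2) over mixed profiles with each $p_i$ supported on $B(r_i,s)$. Each defect is now the value of a linear program. Changing one $p_i$ moves $F(p)$ by at most $\gamma$, and pure profiles are still allowed. So Steps 1 and 2 hold as before, with an optimal mixed profile $p$ in place of $x$.

We round $p$ by the usual Shapley–Folkman argument. Consider the polytope of mixed profiles $p'$ with the same support restrictions and with $F(p')=F(p)$, and compute a vertex of it. The polytope is defined by nonnegativity and $n+d+1$ equations, so the vertex has at most $n+d+1$ positive entries. Every player accounts for at least one, so at most $d+1$ players randomize.

Recommend to each player an action in her support at this vertex. The resulting profile $x$ lies in $B_r(s)$ and satisfies
$$\|F(x)-F(p)\|\le(d+1)\gamma\le\varepsilon^2/\ln2\le1.5\,\varepsilon .$$
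Thus (3) holds with $\alpha=6.5\,\varepsilon$, and Steps 3 and 4 give $\eta=25\,\varepsilon$. The mediator solves one linear program for each target, and one more to round. $\square$

## Appendix B: Details for the Private Algorithm

Given nonempty sets $B_1,\dots,B_n\subseteq\mathcal A$ and a vector $\lambda\in\mathbb R^{d+1}$, define a mixed profile $p^\lambda$ by
$$p_i^\lambda(a)\propto e^{\langle\lambda,g_i(a)\rangle}\qquad(a\in B_i).$$
Define $F(p^\lambda)$ as in Appendix A. Let
$$\Lambda=\big\{\lambda\in\tfrac1n\mathbb Z^{d+1}:\ \|\lambda\|_1\le2n\ln m\big\},$$
so that $|\Lambda|\le(4n^2\ln m+1)^{d+1}$.

**Lemma 3.** *For every $x^*\in\prod_iB_i$, some $\lambda\in\Lambda$ satisfies $\|F(p^\lambda)-F(x^*)\|\le\gamma$.*

*Proof.* Let
$$\varphi(\lambda)=\sum_i\ln\sum_{a\in B_i}e^{\langle\lambda,\,g_i(a)-g_i(x_i^*)\rangle}.$$
The terms with $a=x_i^*$ show that $\varphi\ge0$, and clearly $\varphi(0)\le n\ln m$. Differentiating gives $\gamma\nabla\varphi(\lambda)=F(p^\lambda)-F(x^*)$. Each $\partial_k^2\varphi$ is a sum of $n$ variances, each at most $1$, so $\partial_k^2\varphi\le n$.

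Let $\lambda$ minimize $\varphi(\lambda)+\frac12\|\lambda\|_1$ over the lattice $\frac1n\mathbb Z^{d+1}$. A minimizer exists because $\varphi\ge0$, and comparison with $0$ shows that $\lambda\in\Lambda$. Comparison with $\lambda\pm e_k/n$, followed by Taylor's theorem, gives
$$0\le\varphi(\lambda\pm e_k/n)-\varphi(\lambda)+\frac1{2n}\le\pm\frac{\partial_k\varphi(\lambda)}n+\frac1n .$$
Hence $|\partial_k\varphi(\lambda)|\le1$ for every $k$. $\square$

*Proof of Theorem 3.* Order $Z\times\Lambda$ by increasing $y$, with ties broken in a fixed way. For a candidate $(z,\lambda)$ with $z=(y,s)$, form $p^\lambda$ from the sets $B_i=B(t_i,s)$, and put
$$D_t(z,\lambda)=\|F(p^\lambda)-z\|.$$
Apply Lemma 2 to this ordered set, with size bound $|Z||\Lambda|$ and failure probability $\beta/2$. Thus $\rho=(\gamma/\varepsilon)\ln(2|Z||\Lambda|/\beta)$.

The algorithm draws $(z,\lambda)$ from $\mu_{D_t}$, without conditioning. It then draws the actions $x_i\sim p_i^\lambda$ independently. Its running time is $|Z||\Lambda|\,\mathrm{poly}(n,m,d)$.

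*Privacy.* For a fixed candidate, changing $t_i$ affects only $p_i^\lambda$, and so moves the defect by at most $\gamma$. By Lemma 2(a), the probability of each candidate changes by a factor of at most $e^{2\varepsilon}$. Given the candidate, the law of $x_{-i}$ does not depend on $t_i$. Summing over candidates proves $2\varepsilon$-joint differential privacy.

*Accuracy.* Take $x^*$ and $z^*$ as in Step 2 of the proof of Theorem 2. Lemma 3 gives $\lambda^*\in\Lambda$ with $D_t(z^*,\lambda^*)\le2\gamma$. By Lemma 2(b), with probability at least $1-\beta/2$,
$$\|F(p^\lambda)-z\|\le2\rho+3\gamma\qquad\text{and}\qquad y\le\mathrm{OPT}(\zeta).$$
Given the candidate, each coordinate of $F(x)$ is a sum of $n$ independent terms, each confined to an interval of length $\gamma$. Hoeffding's inequality and a union bound give
$$\Pr\big[\|F(x)-F(p^\lambda)\|>h\big]\le2(d+1)e^{-2h^2/(n\gamma^2)}=\frac\beta2\qquad\text{for }h=\gamma\sqrt{\frac n2\ln\frac{4(d+1)}\beta}.$$
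So with probability at least $1-\beta$, we have both $y\le\mathrm{OPT}(\zeta)$ and $\|F(x)-z\|\le\alpha:=2\rho+3\gamma+h$. This bounds the loss. Since $x\in B_t(s)$, Lemma 1(b) gives the equilibrium guarantee. $\square$
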